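\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{statement}{Statement}
\def\Z{{\mathbb Z}}

\title[The Virtualization Conjecture in Two Cases]{The Virtualization Conjecture for Classical Diagrams and for a Single $Z$-Move}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{57K12, 57K10}
\keywords{Knot, link, virtual knot, $Z$-move, virtualization, Kuperberg bracket, minimal genus}

\begin{document}

\begin{abstract}
The virtualization conjecture says that two classical knots related by virtual isotopy and $Z$-moves are isotopic. All the $Z$-moves in such an equivalence can be made at once, on one virtual diagram. We prove the conjecture when this diagram is classical and the number of $Z$-moves is arbitrary, and when the diagram is arbitrary and there is one $Z$-move. In particular, virtualizing crossings of a classical diagram never yields a new classical knot. The general case remains open.
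\end{abstract}

\maketitle

\section{Introduction}

This paper is about the information that the graph-valued $sl(3)$ bracket of Kauffman and Manturov \cite{KM} cannot see. That bracket, like the Jones polynomial \cite{VKT} and Khovanov homology \cite{ManKh}, is unchanged by the $Z$-move. Fenn, Kauffman and Manturov asked whether classical knot theory survives this move \cite{FKM,FIKM}. The expected answer is called the virtualization conjecture \cite{IM}:
\begin{quote}
{\it Two classical links that are related by virtual isotopy and $Z$-moves are isotopic.}
\end{quote}
A counterexample would be a machine for making different classical knots with the same quantum invariants.

The best studied case comes from Kauffman's construction \cite{VKT}. He virtualizes an unknotting set of crossings of a nontrivial knot, and obtains a nontrivial virtual knot with unit Jones polynomial. Silver and Williams \cite{SW} showed that this knot is not classical when the set is a single crossing. Dye and Kauffman \cite{DK} treated one and two virtualizations with the surface bracket. Dye, Kaestner and Kauffman \cite{DKK} handled every unknotting set, using the theorem of Kronheimer and Mrowka \cite{KrM} that Khovanov homology detects the unknot. Their argument applies only to knots that are detected by an invariant of the $Z$-move.

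We use no such invariant, and we place no condition on the knots. An equivalence can always be arranged as a virtual isotopy, followed by $Z$-moves on a set $S$ of crossings of one diagram $F$, followed by another virtual isotopy. We prove the conjecture in the two extreme cases:
\begin{enumerate}
\item for links, when $F$ is classical and $S$ is arbitrary (Theorem \ref{A});
\item for knots, when $S$ is one crossing and $F$ is any virtual diagram (Theorem \ref{B}).
\end{enumerate}
In the second case $F$ may lie on a surface of any genus, and the crossing may be caught on any number of handles. We do not prove the conjecture in full.

The proofs rest on Kuperberg's uniqueness theorem \cite{Kup}. The first uses a curvature count for a surface cut into polygons, in the tradition of \cite{Men,Lack}. The second uses the tree of arcs in a twice punctured annulus.

Section 2 collects definitions and sorts the $Z$-moves. Sections 3 and 4 prove the two theorems. Section 5 contains remarks on what is left.

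\section{Basics of Virtual Knot Theory and the $Z$-Move}

Links are oriented. We identify a virtual diagram with its Gauss diagram, and call two diagrams {\it equivalent} if Reidemeister moves connect them \cite{VKT,GPV}. A virtual link is {\it classical} if it has a diagram without virtual crossings.

\smallbreak
\noindent{\bf The $Z$-Move.}
The {\it $Z$-move} reverses the arrow of one chord and keeps its sign. We write $D^S$ for the result of $Z$-moves at a set $S$ of crossings of $D$. To {\it turn over} a tangle is to rotate it through $\pi$ about an axis in the plane of the diagram. This performs the $Z$-move at each of its crossings. Kauffman's {\it virtualization} $v_S(D)$ is obtained by first switching the crossings in $S$ and then applying $Z$-moves to them.

\smallbreak
\noindent{\bf Surfaces.}
Virtual links are stable classes of links in thickened closed oriented surfaces $\Sigma\times I$ \cite{CKS}. We call $\Sigma\times 1$ the top and $\Sigma\times 0$ the bottom. The {\it Carter surface} $\Sigma(D)$ is obtained by capping the ribbon neighbourhood of $D$ with discs. It may be disconnected. If $D$ meets every component of $\Sigma$ and misses an essential simple closed curve, then $\chi(\Sigma(D))>\chi(\Sigma)$.

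A surface is {\it empty} if it misses the link. A {\it reducing annulus} is an empty properly embedded annulus that runs from top to bottom and whose core is not null-homotopic. We use three facts.

\begin{itemize}
\item[(K)] Equivalent classical links are isotopic. If the total genus of $\Sigma$ is not the least possible for the virtual link, then $\Sigma\times I$ contains a reducing annulus \cite{Kup}. (Kuperberg also splits off sublinks that lie in balls. This does not change the genus, and the balls can be shrunk off any annulus found afterwards.)

\item[(W)] Let $P$ be a compact orientable surface other than a sphere. Take disjoint surfaces in $P\times I$, each being an incompressible annulus from top to bottom, or a disc meeting $\partial P\times I$ in two vertical segments. Then an isotopy fixed on $\partial P\times I$ makes them vertical \cite[Lemma 3.4]{Wald}.

\item[(P)] A mod $2$ two-chain with boundary in the top meets the link an even number of times, because $H_2(\Sigma\times I,\Sigma\times 1;\Z_2)=0$. The same holds for the bottom.
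\end{itemize}

The next statement is not needed for the proofs. It shows where our theorems sit inside the conjecture.

\begin{statement}\label{sort}
If $D$ and $D'$ are related by Reidemeister moves and $k$ $Z$-moves, then there are a diagram $F$ equivalent to $D$ and a set $S$ of at most $k$ crossings such that $F^S$ is equivalent to $D'$.
\end{statement}

\begin{proof}
We follow the sequence from $D$ to $D'$. We keep $F$ equivalent to $D$, and we keep $F^S$ obtainable from the current diagram $E$ by increasing first and second moves. The inserted chords have their ends in finitely many short intervals on the circles of $E$.

For a $Z$-move at $u$, add $u$ to $S$ or remove it from $S$. For a decreasing move, do nothing. For an increasing move, make the same move in $F$, away from the intervals.

For a third move, choose a point outside the intervals on each side of the triangle. For each vertex $u$ of the triangle, use a second move to insert a pair $a_u,b_u$ in $F$, next to the chosen points of the two sides through $u$. Put $b_u$ nearer to $u$, and give $a_u$ the arrow and sign that $u$ has in $E$. Once the old insertions are removed from $F^S$, the crossing $u$ cancels with $b_u$. So $F^S$ still reduces to $E$, with $a_u$ in the place of $u$. The three crossings $a_u$ form a triangle and are not in $S$. We can therefore make the third move in $F$ and in $F^S$ together.
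\end{proof}

\section{Virtualizing a Classical Diagram}

A {\it coloured diagram} is a classical diagram $E$ with finitely many {\it marks} inside its edges, and a black and white colouring of the components of $E-\{\text{marks}\}$ that changes at every mark. Let $E^*$ be the result of $Z$-moves at all black crossings. Every $D^S$ with $D$ classical has this form: colour $S$ black, and mark the edges whose ends differ in colour.

The surface $\Sigma(E)$ is a union of spheres. Through each mark draw an arc joining the centres of the two adjacent faces. These arcs form a graph $\Gamma$. It is bipartite, by the checkerboard colouring of the faces. Cutting along $\Gamma$ gives the {\it pieces}. Each piece contains one component of $E-\{\text{marks}\}$. Its boundary circles are polygons, with one mark on each side.

A piece is determined by the ribbon neighbourhood of its part of the diagram. Hence $\Sigma=\Sigma(E^*)$ is built from the same pieces, with the black ones turned over and each pair of sides reglued with a half twist. That is, if an edge of $\Gamma$ has ends $a$ and $b$, then in $\Sigma$ the white corner at $a$ lies next to the black corner at $b$. Let $G\subset\Sigma$ be the graph formed by the sides.

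We use two operations on coloured diagrams.

\begin{itemize}
\item[(I)] Change the tangle in one piece by Reidemeister moves inside that piece.

\item[(II)] Suppose that a simple closed curve in $\Sigma(E)$ meets $E$ in exactly two points, both of them marks. Turn over a disc bounded by the curve, about the axis through the marks. Exchange the colours in the disc, and erase the two marks.
\end{itemize}

Neither operation changes the classical link $E$ or the virtual link $E^*$. For (I), the moves can be made in both surfaces. For (II), turning over a tangle with two ends is an isotopy in the three-sphere, and the exchange of colours leaves the Gauss diagram of $E^*$ unchanged.

\begin{statement}\label{four}
If (II) does not apply, then every polygon has at least four sides, and every vertex of $G$ has valence at least four. Moreover, no sphere component of $\Sigma$ contains a mark.
\end{statement}

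\begin{proof}
The graph $\Gamma$ has no double edge, since one would allow (II). It has no vertex of valence one, since colours alternate around each vertex.

A polygon is a closed walk in $\Gamma$ without backtracking. So is the sequence of sides around a vertex of $G$, because the half twist moves us to the other end of each side as we cross it. In a bipartite graph without double edges, such a walk has length at least four.

A component of $\Sigma$ with $m>0$ marks therefore has at most $m/2$ vertices and at most $m/2$ pieces that are discs. Its Euler characteristic is at most $m/2-m+m/2=0$.
\end{proof}

\begin{statement}\label{key}
Suppose that (II) does not apply and that $\Sigma\times I$ contains a reducing annulus. Then, after operations (I), either (II) applies or $\chi(\Sigma(E^*))$ has increased.
\end{statement}

\begin{proof}
A {\it wall} is a rectangle $e\times I$, where $e$ is an edge of $G$. The link punctures each wall once. The walls meet along vertical lines over the vertices of $G$. Choose a reducing annulus $A$ in general position that meets the vertical lines in as few points as possible. Subject to this, let it meet the walls in as few curves as possible.

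\smallbreak
{\it Step 1: curves in a wall.}
A circle of intersection bounds a disc in $A$, and an arc from top to top cuts a disc off $A$. By (P), the disc that such a curve cuts off the wall has no puncture. Surgery along an innermost one would simplify $A$. So there are no such curves, and no arcs from bottom to bottom.

An arc with both ends on one vertical side cuts a bigon off the wall. An arc from a vertical side to the top or bottom cuts off a triangle. If such a region had no puncture, we could push $A$ across an innermost one and remove points on a vertical line. Thus
\begin{equation}\label{N}
\text{every such bigon or triangle contains the puncture.}
\end{equation}

\smallbreak
{\it Step 2: curvature.}
Let $\Lambda=A\cap(G\times I)$, a graph on $A$. If $\Lambda$ is empty, go to Step 5. Otherwise, let $d(v)$ be the valence of an interior vertex $v$, and let $c(\Delta)$ be the number of corners of a face $\Delta$, including its corners on $\partial A$. Euler's formula gives
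\[
0=\chi(A)=\sum_v\Bigl(1-\frac{d(v)}4\Bigr)+\sum_\Delta\Bigl(\chi(\Delta)-\frac{c(\Delta)}4\Bigr).
\]
Every face has a corner, and $d(v)\ge4$ by Statement \ref{four}. So either some face is a disc with at most three corners, or all faces are squares and all interior vertices are four-valent.

\smallbreak
{\it Step 3: a small face allows (II).}
Let $\Delta\subset P\times I$ be a disc face with at most three corners, where $P$ is a piece.

Suppose first that $\Delta$ has no side on $\partial A$. Then $\partial\Delta$ lies in $C\times I$ for a polygon $C$. It is inessential there, since $C$ has at least four sides. So it crosses each vertical edge an even number of times, and it must cross one edge exactly twice. It therefore cuts bigons off two adjacent walls.

Suppose instead that $\Delta$ has a side on $\partial A$, say on the top. By Step 1 it has three corners, and it cuts triangles off two adjacent walls. Its top side is parallel into $\partial P$, since $\Delta$ is a disc.

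In both cases \eqref{N} shows that $\partial\Delta$ encloses the punctures of two adjacent sides $e$ and $e'$. Let $\gamma$ be an arc in $P$ that cuts off the common corner of $e$ and $e'$ together with their two marks. Then $\partial\Delta$ is isotopic to $\partial(\gamma\times I)$ in the punctured boundary of $P\times I$, so we may assume that they are equal. Since $P\times I$ is irreducible, an isotopy fixed on its boundary carries $\Delta$ to $\gamma\times I$. This is an operation (I), and after it the diagram misses $\gamma$. Now $\gamma$ and parts of $e$ and $e'$ form a curve in the sphere to which (II) applies.

\smallbreak
{\it Step 4: the grid has one row.}
In the remaining case, the squares make $A$ a flat annulus with geodesic boundary. So $\Lambda$ is a rectangular grid. Suppose that it has more than one row.

A square in the top row has three sides in walls: an arc leaving the top, a middle arc, and an arc returning to the top. By \eqref{N}, the first and last each cut off a puncture. If the middle arc returned to the same vertical line, it would also cut off a puncture. The square and these three regions would then violate (P). So the middle arc crosses its wall, and by (P) it passes above the puncture.

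The middle arcs form a core circle $\ell$ of $A$. It projects to a closed path in $G$ that goes straight through four-valent vertices. At each of these vertices, one of the two transverse walls has its puncture inside a triangle at the top. No arc of $\ell$ can cross that wall. So the path never crosses itself, and $\ell$ is a core of $c\times I$ for a simple closed curve $c\subset G$.

The part of $c\times I$ above $\ell$ is empty. By \eqref{N}, $A$ meets this part only in circles parallel to $\ell$. Let $\ell'$ be the highest circle, possibly $\ell$ itself. It is essential, so it is a core of $A$. Replace the part of $A$ between $\ell'$ and the top by the part of $c\times I$ above $\ell'$. Push the new part off $c\times I$, to the side on which the rest of $A$ arrives. The result is a reducing annulus that has lost the vertices on $\ell'$ and gained none. This contradicts the choice of $A$.

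\smallbreak
{\it Step 5: straightening.}
Now $A$ meets the walls only in arcs from top to bottom, if at all. Make these arcs vertical, and apply (W) in each piece. This changes the diagram by operations (I), after which it misses an essential curve in $\Sigma$. Hence the Euler characteristic of its Carter surface has increased.
\end{proof}

\begin{theorem}\label{A}
Let $D$ be a classical diagram of a link $L$, and let $S$ be any set of its crossings.
\begin{enumerate}
\item The diagram $D^S$ is equivalent to a diagram $E^T$, where $E$ is a classical diagram of $L$ and the Carter surface of $E^T$ has minimal genus.
\item If $D^S$ represents a classical link, then that link is $L$.
\end{enumerate}
\end{theorem}

\begin{proof}
Colour $D$ so that $D^*=D^S$. Among the coloured diagrams obtained from it by (I) and (II), choose $E$ with the fewest marks. Subject to this, let $\chi(\Sigma(E^*))$ be largest. It is at most twice the number of components of $L$. Operation (II) does not apply, and by Statement \ref{key} there is no reducing annulus. The first claim follows from (K).

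If $D^S$ is classical, then $\Sigma(E^*)$ is a union of spheres. By Statement \ref{four} there are no marks. So $E^*$ is $E$ with some connected components turned over, and it is a classical diagram of $L$. The second claim follows from (K).
\end{proof}

The proof gives more for Kauffman's construction.

\begin{corollary}\label{virt}
Let $D$ be a classical diagram of a knot $K$, and let $K_S$ be the knot obtained by switching a set $S$ of crossings. If $v_S(D)$ is classical, then it is $K_S$, and $K$ and $K_S$ have the same prime summands up to mirror image.
\end{corollary}

\begin{proof}
Apply the proof of Theorem \ref{A} to the switched diagram. For a coloured diagram $E$, let $E'$ be obtained by switching its black crossings. At the start, $E'=D$. Operation (I) changes $E'$ by an isotopy. Operation (II) replaces a connected summand of $E'$ by its mirror image. At the end there are no marks, so $E'$ represents $K_S$ or its mirror image.
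\end{proof}

\begin{corollary}
Suppose that $K$ is prime and that $K_S$ is neither $K$ nor its mirror image. Then $v_S(D)$ is a non-classical knot with the same Jones polynomial, Khovanov homology and normalized $sl(3)$ bracket as $K_S$.
\end{corollary}

When $K_S$ is trivial, Corollary \ref{virt} gives the theorem of \cite{DKK} without gauge theory.

\section{A Single $Z$-Move on an Arbitrary Diagram}

\noindent{\bf Slopes.}
Let $W=S^1\times I$ have two punctures at middle height. They leave two gaps in the middle circle, the front and the back. A {\it slope} is an isotopy class of arcs from top to bottom that miss the punctures. Two different slopes are {\it adjacent} if they have disjoint representatives. Such representatives separate the punctures.

Let $f$ and $b$ be the straight slopes through the front and the back. Let $\sigma$ and $\sigma'$ be the positive half twists about the front gap and the back gap. Let $\rho$ be the half rotation, so that $\sigma'=\rho\sigma\rho$.

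We use the standard description of the four-holed sphere \cite[Chapter 2]{FM}. The mapping class group of $W$, with boundary circles free to rotate, is $\Gamma_0(2)=\langle\sigma\rangle*\langle\rho\rangle\cong\Z*\Z_2$. The slopes form its Bass--Serre tree. The stabilizers of $b$ and $f$ are $\langle\sigma\rangle$ and $\langle\sigma'\rangle$, and the action on oriented edges is free and transitive.

\begin{theorem}\label{B}
Let $F$ be a virtual knot diagram and $u$ a crossing of $F$. If $F$ and $F^u$ both represent classical knots, then these knots are isotopic.
\end{theorem}

\begin{proof}
Suppose that the knots $K_1$ and $K_2$ represented by $F$ and $F^u$ are different.

\smallbreak
{\it Step 1: a presentation of least genus.}
A chord is {\it odd} if it is linked with an odd number of chords. Deleting all odd chords is a well-defined operation on virtual knots, and it fixes classical knots \cite{ManPar}. It does not depend on arrows. Applying it repeatedly to $F$ and $F^u$, we may assume that all chords are even. The crossing $u$ survives, since $K_1\ne K_2$. Then $F$ is checkerboard colourable on its Carter surface. Add a handle joining two opposite corners at $u$. This keeps the colouring.

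We now have what we call a {\it presentation}. It consists of a checkerboard colourable diagram $F$ of $K_1$ on a connected surface $\Sigma$, a crossing $u$ such that $F^u$ represents $K_2$, and an annulus $N\subset\Sigma$. The annulus meets $F$ in two arcs that run across it and cross once, at $u$. Choose a presentation of least genus, and let $\delta$ be the core of $N$.

Let $\Sigma_0$ be the closure of $\Sigma-N$, and put $M_0=\Sigma_0\times I$. This manifold has two walls $W_+$ and $W_-$, each a copy of $W$. The $Z$-move takes the crossing from the front of $N$ to the back. So $K_1$ and $K_2$ are obtained by gluing $W_+$ to $W_-$ with
\[
\phi_1=\sigma^{\epsilon},\qquad \phi_2=(\sigma')^{\epsilon},\qquad \epsilon=\pm1 .
\]
Both knots are null-homologous mod $2$ in $\Sigma\times I$.

We may change coordinates on either wall by any mapping class, by inserting a braid in its collar. This replaces $\phi_i$ by $\psi_-\phi_i\psi_+^{-1}$, and it conjugates $h=\phi_2^{-1}\phi_1$.

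If $\delta$ bounded a disc, the two knots would differ by a regluing of a sphere with two punctures. There $\sigma$ and $\sigma'$ are isotopic, so $K_1=K_2$. Hence $\delta$ is essential.

The manifold $M_0$ contains no reducing annulus. Otherwise (W) and surgery on $\Sigma_0$ would give a presentation of lower genus.

A {\it cap} is an empty disc in $M_0$ that cuts off a disc of a wall containing both punctures. Its boundary may run partly along the top or the bottom. There is no cap, because exchanging these two discs would turn the wall into a reducing annulus in $M_0$.

\smallbreak
{\it Step 2: two empty rectangles.}
Since $K_i$ is classical, (K) gives a reducing annulus $A_i$ for it. Choose $A_i$ to meet the glued wall $W$ in as few curves as possible.

Suppose that some curve cuts a disc off $A_i$, and take an innermost one. It also cuts a disc off $W$. By (P) this disc has an even number of punctures. It cannot have two, since there is no cap. So it has none, and surgery inside it simplifies $A_i$.

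Suppose that some curve is a core of both annuli. By (P), both punctures lie on one side of it in $W$, say below. Replace the top part of $A_i$ by the part of $W$ above the highest such curve. This again simplifies $A_i$.

Thus $A_i\cap W$ consists of arcs from top to bottom. There is at least one arc, since $M_0$ has no reducing annulus.

Choose a mod $2$ chain bounded by $K_i$. Colour each empty arc from top to bottom by the parity of its intersection with this chain. Arcs in one empty rectangle or annulus have the same colour, while adjacent slopes have different colours. So all arcs of $A_i\cap W$ are parallel, and they lie in one unpunctured strip of $W$.

These arcs cut $A_i$ into rectangles. A rectangle with both sides on the same wall closes up along the strip to an empty annulus in $M_0$, which must be null-homotopic. If all the rectangles were of this kind, $A_i$ would be null-homotopic too. Hence there is an empty rectangle $R_i\subset M_0$ that runs from a slope $\alpha_i$ on $W_+$ to the slope $\phi_i(\alpha_i)$ on $W_-$.

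\smallbreak
{\it Step 3: how the rectangles meet.}
Put the sides of $R_1$ and $R_2$ in minimal position on each wall. Subject to this, choose the rectangles to meet in as few curves as possible. Call a curve of $R_1\cap R_2$ {\it horizontal} if it joins the two walls, and {\it vertical} if it joins the top to the bottom.

Every other curve cuts a disc off each rectangle. If there is such a curve, take one that is innermost in $R_1$. If it has no end on a wall, exchanging the two discs removes it. If it has an end on a wall, the two discs together cut a bigon or a half-bigon off that wall. By minimal position this region contains a puncture, and by (P) it contains two. This gives a cap. So all the curves are horizontal, or all are vertical.

\smallbreak
{\it Step 4: the horizontal case.}
Suppose that there is a horizontal curve. Then $R_1\cup R_2$ is a product $Y\times[0,1]$ running from $W_+$ to $W_-$, where $Y$ is the connected graph $\alpha_1\cup\alpha_2$. We claim that the two boundary circles of $\Sigma_0$ are homotopic in $\Sigma_0$.

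This is clear if either end of the product contains an essential circle. Otherwise each end has exactly one complementary region in its wall that runs from top to bottom. Call these regions $V_+$ and $V_-$. They contain no puncture. Indeed, if one did, the two arcs would lie in a rectangle with at most one puncture, and could be made disjoint.

The regions $V_\pm$ and the two rectangles swept out by their sides form an empty annulus in $M_0$. Its core is the band sum of the two boundary circles of $\Sigma_0$. This core must be null-homotopic, and the claim follows.

So $\Sigma_0$ is an annulus and $\Sigma$ is a torus. Change coordinates so that both sides of $R_1$ have slope $b$, and make $R_1$ vertical by (W). Then $\phi_1=\sigma^j$ for some $j$. Since $h$ is conjugate to $(\sigma')^{-\epsilon}\sigma^\epsilon$, the map $\phi_2=\phi_1h^{-1}$ is a word in $\sigma$ and $\sigma'$ with exponent sum $j$.

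Draw this word in $N$ to get a diagram of $K_2$. Applying $Z$-moves to its back crossings gives a diagram of $K_1$. That diagram misses the essential curve formed by $R_1$ and the back of $N$, so it is classical. Theorem \ref{A} gives $K_1=K_2$, a contradiction.

\smallbreak
{\it Step 5: the remaining case.}
Now there is no horizontal curve, so the sides of $R_1$ and $R_2$ are disjoint on both walls. In the tree of slopes this says
\[
d(\alpha_1,\alpha_2)\le1,\qquad d(h\alpha_1,\alpha_2)=d(\phi_1\alpha_1,\phi_2\alpha_2)\le1 .
\]
The element $h=(\sigma')^{-\epsilon}\sigma^\epsilon$ is a translation of length two. So both distances equal one. In particular $R_1$ and $R_2$ have different colours. They cannot share a vertical curve, so they are disjoint.

Change coordinates so that both sides of $R_1$ have slope $b$ and both sides of $R_2$ have slope $f$. Then $\phi_1=\sigma^j$ and $\phi_2=(\sigma')^k$ for some $j$ and $k$. The word $\rho\sigma^{-k}\rho\sigma^{j}$ is conjugate to $\rho\sigma^{-\epsilon}\rho\sigma^{\epsilon}$ in $\Z*\Z_2$. Hence $j=k=\pm1$, and we again have a presentation on $\Sigma$.

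Make both rectangles vertical by (W). The arc under $R_1$ closes up through the back of $N$ to a curve $c_1$. This curve misses $F$, and it is nonseparating because it meets $\delta$ once. The arc under $R_2$ closes up through the front of $N$ to a curve $c_2$, disjoint from $c_1$, that meets $F$ only at $u$.

Do surgery on $\Sigma$ along $c_1$, and take a neighbourhood of $c_2$ as the new annulus $N$. The checkerboard colouring survives. We obtain a presentation of lower genus, which is the final contradiction.
\end{proof}

\section{Remarks}

The two theorems have the following consequences.

\begin{enumerate}
\item The invariance of the $sl(3)$ bracket, the Jones polynomial and Khovanov homology under the $Z$-move cannot be used to make two different classical links with equal invariants by virtualizing a classical diagram.

\item Every virtualization of a classical link has a diagram of minimal genus that is again a virtualization of that link.

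\item If the conjecture fails for two knots, then in the form given by Statement \ref{sort} the set $S$ has at least two crossings, and neither $F$ nor $F^S$ is a classical diagram.
\end{enumerate}

The place where the method stops is Statement \ref{four}. If $F$ is a virtual diagram of a classical knot, a double edge of $\Gamma$ can be an essential curve in the Carter surface, and then operation (II) is not available. Section 4 deals with one such curve, because the reducing annuli of both knots must cross it. When there are several, the two annuli can cross different curves, and we have no argument that lowers the genus. A proof of the full conjecture along these lines would have to control how several twice punctured annuli interact.

\end{document}
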